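\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\widetilde{SL_2R}}
\begin{document}

\title{\bf Black holes with all eight Thurston horizon geometries in $z=4$
Ho\v{r}ava-Lifshitz gravity in $(4+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that each of the eight Thurston geometries is the horizon of static
black holes in $z=4$ Ho\v{r}ava-Lifshitz gravity in $(4+1)$ dimensions, with
detailed balance and $\beta=-1/3$. This includes Solv and $\SL$, which had been
left open. The result holds for $1/3<\lambda<7/3$, for all but countably many
values of the higher-derivative coupling $M$, of either sign, and for all
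sufficiently large horizon radii. The solutions satisfy the complete field
equations. We show that the known $\lambda=1$ metrics with Nil and $H^2\times R$
horizons do not, since they violate the equation for the anisotropy of the
horizon. For $M$ below an explicit positive bound we also obtain the
thermodynamics. The mass is finite, the mass, temperature and entropy have
convergent large-radius expansions without logarithms, and the heat capacity is
positive.
\end{abstract}

\section{Introduction}
\subsection{General background}

Ho\v{r}ava-Lifshitz gravity gives up Lorentz invariance in exchange for
power-counting renormalizability \cite{Horava}. With four spatial dimensions the
marginal value of the dynamical exponent is $z=4$. The first black holes of the
$z=3$ theory were found by L\"u, Mei and Pope \cite{LMP}. Cai, Cao and Ohta
extended them to horizons of any constant curvature and worked out their
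thermodynamics \cite{CCO}. Cai, Liu and Sun obtained the corresponding
$\lambda=1$ solutions of the $z=4$ theory in $(4+1)$ dimensions \cite{CLS}.

A three-dimensional horizon need not have constant curvature. Besides $S^3$,
$E^3$ and $H^3$, Thurston's list contains $S^2\times R$, $H^2\times R$, Nil, Solv
and $\SL$ \cite{Scott}. Black holes with such horizons have been studied in
Einstein gravity \cite{CW,Hassaine}, in supergravity \cite{FKM} and in
Einstein-Gauss-Bonnet gravity \cite{Peng,GO}.

The work closest to ours is that of Naderi, Rezaei-Aghdam and
Mahvelati-Shamsabadi \cite{NRM}. For $\beta=-1/3$ they proposed black holes of
the $z=4$ theory with Nil and $H^2\times R$ horizons, and they left Solv and $\SL$
as an open problem. They inserted in the action a metric whose horizon shape does
not change with the radius, and varied its two free functions. This shortcut is
guaranteed to work only when the ansatz contains all metrics with the given
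symmetry \cite{Palais,DFT}. For an anisotropic horizon it omits an equation, which
is of eighth order.

In this paper we keep that equation. We first show that it fails for the
$\lambda=1$ metrics of \cite{NRM}. We then construct solutions of the complete
system for all eight geometries at once. A large black hole is locally close to
a planar one, so the curvature of the horizon can be treated as a small
parameter in the implicit function theorem. The use of this theorem to deform
static solutions with negative cosmological constant follows Anderson,
Chru\'sciel and Delay \cite{ACD}. The main task here is to invert the linearized
anisotropy equation. We do this by continuation from $M=0$, where it becomes
triangular.

Section \ref{s2} recalls the theory. Section \ref{s3} contains the reduced
equations, the obstruction to warped products and the existence theorem.
Thermodynamics is treated in Section \ref{s4}, and Section \ref{s5} concludes.

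\section{Review of the theory}\label{s2}

Let $N$ be the lapse, which may depend on position, $g_{ij}$ the spatial metric
and $K_{ij}$ the extrinsic curvature. The action with detailed balance is
\cite{Horava,CLS}
\begin{equation}
\int dt\,d^4x\sqrt g\,N\Big[\frac2{\kappa^2}\big(K_{ij}K^{ij}-\lambda K^2\big)
-\frac{\kappa^2}8\big(E_{ij}E^{ij}-\tilde\lambda(\tr E)^2\big)\Big],
\quad \tilde\lambda=\frac\lambda{4\lambda-1},
\end{equation}
where $\sqrt g\,E^{ij}=\delta W/\delta g_{ij}$ and
\begin{equation}
W=\frac1{k_w^2}\int d^4x\sqrt g\,(\mathcal R-2\Lambda_W)
+\frac1M\int d^4x\sqrt g\,(\mathcal R_{ij}\mathcal R^{ij}+\beta\mathcal R^2).
\end{equation}
As in \cite{CLS,NRM} we take $\beta=-1/3$ and $\Lambda_W=-3/\ell^2<0$. Up to a
topological term, the last integrand is then half the square of the Weyl tensor.
It is conformally invariant, and its variation is the Bach tensor (see
\cite{BBLP} in the present context).

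\subsection{Static field equations in $(4+1)$ dimensions}

We set $\ell=1$ and define
\begin{equation}
\nu=\frac1\gamma=\frac{M\ell^2}{k_w^2},\qquad \E=-k_w^2E,\qquad
Q=\E_{ij}\E^{ij}-\tilde\lambda(\tr\E)^2 .
\end{equation}
For a static metric with zero shift $K_{ij}=0$, so the kinetic term has no first
variation. The complete field equations therefore say that $\int\sqrt g\,NQ$ is
stationary. Varying $N$ and then $g$ gives
\begin{equation}\label{static}
Q=0,\qquad \int d^4x\;\Pi^j{}_i\,\delta\big(\sqrt g\,\E^i{}_j\big)=0,\qquad
\Pi=N\big(\E-\tilde\lambda(\tr\E)\,g\big).
\end{equation}
The last relation is equivalent to
\begin{equation}\label{inv}
N\E=\Pi-\lambda(\tr\Pi)\,g .
\end{equation}
Any metric with $\E=0$ solves \eqref{static} with an arbitrary lapse. We are not
interested in these degenerate solutions.

It is convenient to replace $\lambda$ by
\begin{equation}
p=\frac4{1+\sqrt{(4\lambda-1)/3}},\qquad q=4-p,\qquad
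\lambda p^2=(1-q)^2+3 .
\end{equation}
The range $1/3<\lambda<7/3$ is $3>p>3/2$, and $\lambda=1$ is $p=q=2$.

\section{Topological black hole solutions}\label{s3}

Let $(\Sigma,h_0)$ be a Riemannian three-manifold with a transitive group
$\Gamma$ of isometries. We call it \emph{admissible} if $\Gamma$ leaves no nonzero
vector field invariant and the invariant symmetric tensors are diagonal in a
common orthonormal frame. Let $V$ be the space of trace-free invariant symmetric
tensors. For $\phi\in V$ put $h_\phi=h_0(e^{2\phi}\cdot,\cdot)$.

All eight Thurston geometries are admissible, with $\Gamma$ the full isometry
group. For constant curvature $V=0$, and in the other five cases $V$ is spanned
by $\mathrm{diag}(1,1,-2)$. Every left-invariant metric on a simply connected
unimodular group is also admissible. Appendix \ref{a1} gives the details.

We consider the metrics
\begin{equation}\label{ansatz}
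ds^2=-N(\eta)^2dt^2+\Omega(\eta)^2\big(J(\eta)^2d\eta^2+\eps^{-1}h_{\phi(\eta)}\big),
\end{equation}
with a constant $\eps>0$. These are all the invariant static metrics. Because
there is no invariant vector field on $\Sigma$, the off-diagonal equations hold
identically and divergences along $\Sigma$ vanish. Hence varying $N,\Omega,J$ and
$\phi$ yields all the field equations. After the variation we set $J=1$.

The horizon will be at $\eta=0$. We require $\Omega$ and $\phi$ to be smooth and
even, and $N$ to be smooth and odd with $N'(0)>0$. The metric then extends
smoothly in Kruskal coordinates through a non-degenerate Killing horizon.

\subsection{Reduced equations}

Let $R$ and $\hat R$ be the scalar curvature and the trace-free Ricci tensor of
$h_\phi$, so that $\partial R/\partial\phi=-2\hat R$. Write $D=J^{-1}\partial_\eta$.
Up to a constant factor and boundary terms,
\begin{gather}
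W=\int J\,d\eta\,\Big[6(D\Omega)^2+6\Omega^4+\Omega^2\big(\eps R-|D\phi|^2\big)
+\gamma\mathcal B\Big],\label{Wred}\\
\mathcal B=\big|D^2\phi+2[(D\phi)^2]^\circ+\eps\hat R\big|^2
+4\eps\,|\mathrm{curl}\,D\phi|^2.\label{B}
\end{gather}
Here ${}^\circ$ denotes the trace-free part. The two terms of $\mathcal B$ come
from the electric and magnetic parts of the Weyl tensor.

In an orthonormal frame, let $e_0$ be the radial component of $\E$, $\tau$ its
trace and $\hat e\in V$ its trace-free part along $\Sigma$. With $v=\phi'$, the
variations of \eqref{Wred} with respect to $J$, $\Omega$ and $\phi$ give
\begin{equation}\label{comp}
\begin{aligned}
\Omega^4e_0&=3\Omega'^2-3\Omega^4-\tfrac12\Omega^2(|v|^2+\eps R)+\gamma b_0,\\
\Omega^4\tau&=6\Omega\Omega''-12\Omega^4+\Omega^2(|v|^2-\eps R),\\
\Omega^4\hat e&=\eps\Omega^2\hat R-(\Omega^2v)'+\gamma\hat b,
\end{aligned}
\end{equation}
where $b_0$ and $\hat b$ are $-\frac12$ times the variations of
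$\int J\mathcal B\,d\eta$ with respect to $J$ and $\phi$. We need only the
following facts, which can be read off from \eqref{B}.

$\bullet$ $b_0$ and $\hat b$ do not involve $\Omega$. They are polynomials in
$\eps$ and the derivatives of $\phi$, with coefficients analytic in $\phi$.

$\bullet$ They are homogeneous of weight $4$, where $\phi^{(i)}$ has weight $i$ and
$\eps$ has weight $2$.

$\bullet$ The only term with fewer than two such factors is $-\phi''''$, in
$\hat b$. At $\eps=0$ the quadratic part of $b_0$ is $\frac12|v'|^2-v\cdot v''$.

Since $W$ is invariant under diffeomorphisms, $\nabla_i\E^{ij}=0$. This reads
\begin{equation}\label{bianchi}
e_0'+\frac{\Omega'}\Omega(4e_0-\tau)=v\cdot\hat e .
\end{equation}

Write $\Pi=\mathrm{diag}(n-u,\,n+\psi_1,\,n+\psi_2,\,n+\psi_3)$ with $\psi\in V$.
Then $\Pi\cdot\E=n\tau-ue_0+\psi\cdot\hat e$. The $\Omega$ and $\phi$ equations in
\eqref{static} are $\mathcal F_\Omega=0$ and $\mathcal F_\phi=0$, with
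\begin{align}
\mathcal F_\Omega={}&6n\Omega''+6(n\Omega)''+6(u\Omega')'+12(u-4n)\Omega^3\nonumber\\
&+\Omega\big[(2n+u)|v|^2+(u-2n)\eps R+2\eps\,\psi\cdot\hat R+2\psi'\cdot v\big],
\label{FO}\\
\mathcal F_\phi={}&-(\Omega^2\psi')'-\big((2n+u)\Omega^2v\big)'
+\eps\Omega^2\big[(2n-u)\hat R+\partial_\phi(\psi\cdot\hat R)\big]\nonumber\\
&+\gamma\frac\delta{\delta\phi}\int d\eta\,(\psi\cdot\hat b-ub_0).\label{Fp}
\end{align}
In the last term $\psi$ and $u$ are held fixed.

The $J$ equation follows from the others. Indeed, reparametrization invariance
expresses the derivative of its left side as a combination of the other
equations, so that left side is constant. It is also odd in $\eta$, so it
vanishes.

We treat $n$ and $\psi$ as independent unknowns and solve the constraint as
follows. Let $\alpha(y)$ be the analytic function defined near $y=0$ by
\begin{equation}\label{cone}
(1-\alpha)^2+3+y=\lambda(4-\alpha)^2,\qquad \alpha(0)=q .
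\end{equation}
Its derivative satisfies $2\alpha_y[1-\alpha-\lambda(4-\alpha)]=1$, so
$\alpha_y(0)=-p/(6q)$. Put
\begin{equation}
w=\psi/n,\qquad y=|w|^2,\qquad u=n\,\alpha(y).
\end{equation}
Then \eqref{cone} says that $|\Pi|^2=\lambda(\tr\Pi)^2$. Suppose that
\begin{equation}\label{alg}
\tau=(\alpha-2y\alpha_y)\,e_0,\qquad \hat e=2\alpha_ye_0\,w,\qquad
N=\frac n{2\alpha_ye_0}.
\end{equation}
Substitution verifies the radial, trace and trace-free parts of \eqref{inv}, and
then $N^2Q=|\Pi|^2-\lambda(\tr\Pi)^2=0$. It therefore suffices to solve
\eqref{alg} together with $\mathcal F_\Omega=\mathcal F_\phi=0$.

\subsection{Warped product metrics}

We first take $\phi\equiv0$. Put $r=\Omega/\sqrt\eps$ and $k=R(h_0)/6$. The metric
becomes
\begin{equation}\label{warped}
ds^2=-N^2dt^2+\frac{dr^2}{f(r)}+r^2h_0 .
\end{equation}

$\bullet$ \emph{Constant curvature.} If $V=0$, then $\psi=0$ and $u=qn$. For every
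function $\Omega$, equation \eqref{bianchi} gives
\[
\Omega^{p-5}\Omega'\cdot\Omega^4(\tau-qe_0)=(\Omega^pe_0)' .
\]
Hence $\tau=qe_0$ means $e_0=-3\mu r^{-p}$ with $\mu$ constant. Varying this total
derivative about a solution shows that $n=\Omega^{p-5}\Omega'$ solves
$\mathcal F_\Omega=0$. That equation is linear and of second order in $n$, so this
is the only odd solution up to scale. We find
\begin{equation}\label{iso}
f=r^2+k-\mu r^{2-p},\qquad N=r^{2p-4}\sqrt f .
\end{equation}
For $\lambda=1$ this is the solution of \cite{CLS}. For other $\lambda$ it is the
five-dimensional counterpart of those in \cite{LMP,CCO}.

$\bullet$ \emph{Other geometries.} Take $\lambda=1$ and $\eps=1$. Then
$b_0=-\frac12|\hat R|^2$ and $\hat b=-\frac12\partial_\phi|\hat R|^2$ are constants.
By \eqref{bianchi}, $Q=0$ becomes $\partial_r(r^4e_0^2)=3r^3|\hat e|^2$. Its solution
with $e_0<0$ is
\begin{equation}\label{NRMf}
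f=r^2+k+\frac{\gamma|\hat R|^2}{6r^2}
-\frac13\Big(c_1+3|\hat R|^2\ln r-\frac{3\gamma\hat R\cdot\hat b}{r^2}
-\frac{3\gamma^2|\hat b|^2}{4r^4}\Big)^{1/2}.
\end{equation}
With $N=\sqrt f$ and the data of Appendix \ref{a1}, this reproduces the
$\lambda=1$ Nil and $H^2\times R$ metrics of \cite{NRM}, in the areal radius. It
also extends them to Solv and $\SL$. However, we have not imposed
$\mathcal F_\phi=0$, and that equation fails.

To see this, define
\begin{equation}\label{P}
P(\Delta)=\Delta(\Delta-3)\big[(\Delta-1)(\Delta-2)+\nu\big].
\end{equation}

\begin{proposition}\label{nogo}
Let $h_0$ be admissible and not Einstein. Suppose that \eqref{warped} solves the
field equations, with $f=r^2(1+o(1))$ and $N=r^\zeta(1+o(1))$ as $r\to\infty$.
Suppose also that the remainders stay $o(1)$ under repeated application of
$r\partial_r$. Then
\begin{equation}\label{obst}
(\zeta-2)(\zeta+1)\big[\zeta(\zeta-1)+\nu\big]=0 .
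\end{equation}
In particular $\zeta=1$ is impossible, for every $\lambda$ and every $M\ne0$.
\end{proposition}

\begin{proof}
Set $\eps=1$ and let $s$ be the $\eta$-distance to infinity, so that
$\Omega=s^{-1}(1+o(1))$. By \eqref{comp}, $e_0$ and $\tau$ are $o(1)$ and
$\hat e=s^2(\hat R+o(1))$. Hence $n$ and $u$ are $o(s^{-\zeta})$, and
$\psi=N\hat e=s^{2-\zeta}(\hat R+o(1))$.

At $\phi\equiv0$ the last term of \eqref{Fp} is $-\gamma\psi''''$ plus terms with
constant coefficients and at most two derivatives of $\psi$ or $u$. Therefore
\[
\mathcal F_\phi=-(\Omega^2\psi')'-\gamma\psi''''+o(s^{-2-\zeta})
=-\gamma s^{-2-\zeta}\big(P(2-\zeta)\hat R+o(1)\big).
\]
Since $\hat R\neq0$, we need $P(2-\zeta)=0$, which is \eqref{obst}.
\end{proof}

The metrics \eqref{NRMf} have $\zeta=1$, so they are not solutions. The same test
applies to the general-$\lambda$ metrics of \cite{NRM} in which the cosmological
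term dominates $f$. It excludes them unless their exponent satisfies
\eqref{obst}.

\subsection{Solutions with Thurston horizon geometries}

We now let the shape of $\Sigma$ depend on the radius.

\begin{theorem}\label{main}
Let $\beta=-1/3$, $\Lambda_W<0$ and $1/3<\lambda<7/3$. There is a set
$Z_\lambda\subset\mathbb R$, with no finite accumulation point except possibly
$1/4$, for which the following holds. Let $\nu\notin Z_\lambda\cup\{0\}$, and let
$(\Sigma,h_0)$ be admissible. Then for every sufficiently large $r_+$ there is a
solution \eqref{ansatz} of the complete field equations such that:
\begin{enumerate}
\item[(i)] It has a smooth non-degenerate Killing horizon with metric
$r_+^2h_{\phi(0)}$. Outside the horizon it is smooth, $N>0$, and $\E$ vanishes
nowhere.
\item[(ii)] As $r\to\infty$ it approaches
$-r^{2(2p-3)}dt^2+dr^2/r^2+r^2h_0$. In particular it is asymptotically locally
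AdS when $\lambda=1$.
\item[(iii)] If $\nu<1/4$, it is the only solution near the planar one in the
function spaces defined below, and it depends analytically on $r_+^{-2}$.
\end{enumerate}
For $\lambda=1$, no $\nu\le-5$ belongs to $Z_\lambda$.
\end{theorem}

The set $Z_\lambda$ does not depend on $\Sigma$. The solutions are
$\Gamma$-invariant, so every closed manifold modelled on a Thurston geometry
occurs as a horizon.

\subsection{Construction of the solutions}

\paragraph{The planar solution.}
Put $x=1/\Omega$. The reduced equations make sense at $\eps=0$. There they have
the solution $\phi=\psi=0$, $x=x_0$, $n=n_0$, with
\begin{equation}
x_0''=-\tfrac p2x_0^{p-1},\quad x_0(0)=1,\quad x_0'^2=1-x_0^p,\qquad
n_0=-x_0^{3-p}x_0' .
\end{equation}
This is \eqref{iso} with $k=0$, and it has $e_0=-3x_0^p$. It is defined on
$I=(-\eta_*,\eta_*)$, where $\eta_*$ is the first zero of $x_0$. With
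$s=\eta_*-\eta$ we have $x_0=s(1+O(s^p))$ and $n_0=s^{3-p}(1+O(s^p))$.

\paragraph{Function spaces.}
Let $X^j_a$ be the space of $C^j$ functions on $I$, of a prescribed parity, such
that $s^{i-a}F^{(i)}\to0$ as $s\to0$ for all $i\le j$. The norm is the largest
supremum of these quantities on $[0,\eta_*)$. Compactly supported functions are
dense. Functions for which $s^iF^{(i)}$ is merely bounded for $i\le j$ form a
Banach algebra that acts on $X^j_a$. We call them \emph{bounded coefficients}.

Fix
\begin{equation}
\max(1,3-p)<a\le\tfrac32,\qquad c=a+p-3>0 .
\end{equation}
This is possible because $p>3/2$. Note that $a<p$ and $a<2$. The unknowns are
\[
\begin{aligned}
\xi=x-x_0&\in X^4_{a+1}\ \text{(even)},&\qquad
\tilde n=n-n_0&\in X^4_a\ \text{(odd)},\\
\phi&\in X^4_a\ \text{(even)},&\psi&\in X^4_a\ \text{(odd)},
\end{aligned}
\]
and we take them small. Since $n_0$ has a simple zero at $\eta=0$, division by
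$n_0$ is a bounded map from odd $X^4_a$ to even $X^3_c$. Hence $w\in X^3_c$ and
$\alpha-q\in X^3_{2c}$.

\paragraph{The nonlinear map.}
In \eqref{alg} we replace $e_0$ by
\begin{equation}\label{rho}
\varrho=e_0(0)\Big(\frac x{x(0)}\Big)^p
\exp\int_0^\eta\Big[\frac{x'}x\,(q-\alpha+2y\alpha_y)+2\alpha_y\,v\cdot w\Big]d\eta',
\end{equation}
where $e_0(0)$ is computed from \eqref{comp}. The integrand is
$O(s^{2c-1})+O(s^{a+c-1})$. So $\varrho/x^p$ is a bounded coefficient of class
$C^3$, it is close to $-3$, and it has a limit at $s=0$. Define
\begin{equation}
\begin{aligned}
F_1&=\tau-(\alpha-2y\alpha_y)\varrho,&\qquad F_2&=x^3\mathcal F_\Omega,\\
F_3&=\hat e-2\alpha_y\varrho\,w,& F_4&=x^4\mathcal F_\phi .
\end{aligned}
\end{equation}

If $F_1=F_3=0$, then \eqref{rho} shows that
$\varrho'=(x'/x)(4\varrho-\tau)+v\cdot\hat e$. Subtracting this from
\eqref{bianchi} gives $(e_0-\varrho)'=4(x'/x)(e_0-\varrho)$. As $e_0=\varrho$ at
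$\eta=0$, the two agree everywhere. Thus the zeros of $F=(F_1,F_2,F_3,F_4)$ solve
\eqref{alg} and $\mathcal F_\Omega=\mathcal F_\phi=0$.

We claim that $F$ is an analytic function of $\eps$ and the unknowns near the
origin, with values in $X^2_a\times X^2_a\times X^0_a\times X^0_a$. The components
$F_1,F_3$ are even and $F_2,F_4$ are odd. Call the quantities
\[
x_0^p,\qquad \eps s^2,\qquad s^i\phi^{(i)},\qquad s^{i-1}\xi^{(i)}
\]
\emph{decaying}. Each of them has weight $a$. In terms of $x$,
\[
\tau=12(x'^2-1)-6xx''+x^2(|v|^2-\eps R),\qquad
\hat e=x^2(\eps\hat R-v')+2xx'v+\gamma x^4\hat b .
\]
By the homogeneity of $\hat b$, every term of $F_1$ and $F_3$ is a decaying
quantity times a bounded coefficient.

Next write $u=qn_0+q\tilde n+n(\alpha-q)$, where $n(\alpha-q)\in X^3_a$. Subtract
from $F_2$ and $F_4$ their planar values, which are zero. Each remaining term is
a bounded coefficient times one of the following:

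$\bullet$ $s^i\partial^i$ applied to $\tilde n$, $\psi$ or $n(\alpha-q)$;

$\bullet$ a decaying quantity times $s^in_0^{(i)}$, which is bounded because $p<3$.

\noindent
For $F_4$ we have used that $b_0$ has no linear term. Finally, $F_1$ and $F_2$
contain at most two derivatives of the unknowns and one of $\alpha$, while $F_3$
and $F_4$ contain at most four derivatives of the unknowns and three of $\alpha$.
All the operations involved are bounded multilinear maps or compositions with
analytic functions. This proves the claim.

At $\eps=0$, the components $F_1,F_2$ have no terms linear in $(\phi,\psi)$, and
$F_3,F_4$ vanish when $\phi=\psi=0$. The derivative of $F$ at the origin is
therefore the direct sum of a scalar block and an anisotropic block. We analyse
them with Lemmas \ref{L1} and \ref{L2} of Appendix \ref{a2}.

\paragraph{The scalar block.}
The linearization of $F_1$ involves only $\xi$:
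\[
-6x_0\xi''+24x_0'\xi'-6x_0''\xi+3pq\,x_0^p\big(\xi/x_0-\xi(0)\big).
\]
The term with $\xi(0)$ has rank one. The rest, multiplied by $x_0$, has indicial
roots $0$ and $5$, and $0<a+1<5$. So the operator has index zero.

An even solution of the homogeneous equation is determined by $\xi(0)$. The
family $x_0(\sigma\eta)/\sigma$ solves $F_1=0$, so every even solution is a
multiple of $x_0-\eta x_0'$. This function tends to $\eta_*\ne0$ as $s\to0$ and is
not in $X^4_{a+1}$. Hence the operator is invertible.

The linearization of $F_2$ with respect to $\tilde n$ is, with $\Omega_0=1/x_0$,
\[
x_0^3\big[6\tilde n\Omega_0''+6(\tilde n\Omega_0)''+6q(\tilde n\Omega_0')'
-12p\,\Omega_0^3\tilde n\big].
\]
Its indicial roots are $3-p$ and $4$, and $3-p<a<4$, so its index is zero. Its odd
solutions are the multiples of $n_0$, which is not in $X^4_a$. So it is also
invertible. The scalar block is triangular with invertible diagonal entries, and
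hence is invertible.

\paragraph{The anisotropic block.}
This block acts in the same way on each component of $V$. Let
$\mathcal D=\partial^4+\nu\,\partial\,\Omega_0^2\,\partial$. Up to a total
derivative, the quadratic part of $n_0b_0$ is
$\frac32n_0|v'|^2-\frac12n_0''|v|^2$. The linearization of $(F_3,F_4)$ is then
$-\gamma\mathcal L_\nu$, where
\begin{equation}\label{L}
\mathcal L_\nu\binom\phi\psi=x_0^4
\begin{pmatrix}
\mathcal D\phi+\nu\,\dfrac pq\,\dfrac{\Omega_0^q}{n_0}\,\psi\\[3mm]
\mathcal D\psi+\nu(2+q)(n_0\Omega_0^2\phi')'+3q(n_0\phi'')''+q(n_0''\phi')'
\end{pmatrix}.
\end{equation}
This operator depends affinely on $\nu$, and it is defined also at $\nu=0$.

The upper off-diagonal entry maps $X^4_a$ into $X^3_{a+2p-3}$. It gains both
derivatives and decay, so it is compact as a map into $X^0_a$. The lower
off-diagonal entry is bounded. Thus $\mathcal L_\nu$ is a compact perturbation of
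a triangular operator with diagonal entries $x_0^4\mathcal D$. Their indicial
polynomial is \eqref{P}, with roots
\[
0,\qquad 3,\qquad \Delta_\pm=\tfrac32\pm\sqrt{\tfrac14-\nu}.
\]

$\bullet$ \emph{The case $\nu<1/4$.} Take $a=3/2$. Exactly two roots lie below $a$,
so $\mathcal L_\nu$ has index zero.

At $\nu=0$, an element of the kernel has $\phi''''=0$, so $\phi=A_1+A_2\eta^2$.
Since $a>1$, $\phi$ has a double zero at $\eta_*$, and so $\phi=0$. Then
$\psi''''=0$ gives $\psi=A_3\eta+A_4\eta^3$, which vanishes for the same reason.
Hence $\mathcal L_0$ is invertible. By Lemma \ref{L2}, $\mathcal L_\nu$ is
invertible outside a discrete subset $Z'$ of $(-\infty,1/4)$.

$\bullet$ \emph{The case $\nu\ge1/4$.} Fix an allowed $a<3/2$ and put
$\nu_1=(a-1)(2-a)<1/4$. For all $\nu>\nu_1$ only the root $0$ has real part below
$a$, and $\mathcal L_\nu$ is Fredholm of index two.

Choose $\nu\in(\nu_1,1/4)\setminus Z'$. By the previous case the range of
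$\mathcal L_\nu$ contains all compactly supported functions. The range is closed,
so $\mathcal L_\nu$ is onto. By Lemma \ref{L2} it is onto outside a discrete subset
$Z''$ of $(\nu_1,\infty)$.

We set $Z_\lambda=Z'\cup\big(Z''\cap[1/4,\infty)\big)$. Appendix \ref{a3} shows that
for $\lambda=1$ this set does not meet $(-\infty,-5]$.

\paragraph{Completion of the proof.}
Let $\nu\notin Z_\lambda\cup\{0\}$. The analytic implicit function theorem gives a
curve of zeros of $F$ through the origin, parametrized by small $\eps$. For
$\nu<1/4$ it is locally unique. For $\nu\ge1/4$ we obtain it by restricting $F$ to
a complement of the finite-dimensional kernel of its derivative.

These zeros are smooth. Suppose that $x,n,\phi,\psi$ are $C^j$ on $I$, with
$j\ge4$. Then $w$ is $C^{j-1}$ and $\varrho$ is $C^j$. The function $u$ is also
$C^j$. To see this, note that for an odd $C^j$ function $G$, the quotient
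$\bar G=G/\eta$ satisfies $\eta\bar G^{(j)}=G^{(j)}-j\bar G^{(j-1)}$, and that $u$
is $\eta$ times an analytic function of $\bar n$ and $\bar\psi$. Now solve
$F_1,F_3,F_2,F_4=0$ in turn for $x''$, $\phi''''$, $n''$ and $\psi''''$. This shows
that all four unknowns are $C^{j+1}$.

The $J$ equation therefore holds as well. Since $\alpha_y<0$, $\varrho<0$ and
$n/n_0$ is close to $1$, the lapse $N=n/(2\alpha_y\varrho)$ is smooth, odd and
positive for $\eta>0$, with $N'(0)>0$. Also $e_0=\varrho\neq0$. This proves (i).

With $r=\Omega/\sqrt\eps$ the spatial metric is $dr^2/(rx')^2+r^2h_\phi$. As
$s\to0$ we have $x'^2\to1$ and $\phi\to0$, and $N/x^{3-2p}$ has a positive limit.
A rescaling of $t$ gives (ii).

Finally, $r_+^{-2}=\eps\,x(0)^2=\eps+O(\eps^2)$ is an analytic change of parameter.
So all large $r_+$ occur, and (iii) follows. This proves Theorem \ref{main}.\qed

\section{Thermodynamic properties}\label{s4}

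In this section $\nu<1/4$, so that $a=3/2$. We replace $\Sigma$ by a compact
quotient of $h_0$-volume $\mathcal V$. The horizon area is then
$A=\mathcal Vr_+^3$. We normalize $t$ by $N/r^{2p-3}\to1$, and define
\begin{equation}
\mu=-\tfrac13\lim_{r\to\infty}r^pe_0>0,\qquad C_0=\frac{\kappa^2}{8k_w^4}.
\end{equation}
Following \cite{CCO,NRM}, we obtain the mass from the boundary term of the
Hamiltonian \cite{RT} and the entropy from the first law.

\subsection{Mass}

Rescale $\eta$ and $\Omega$ so that \eqref{ansatz} holds with $\eps=1$, and hence
$x=1/r$. Let $\delta$ denote the variation along the family of solutions, at
fixed $\eta$-distance $s$ from infinity. The boundary metric $h_0$ and the
normalization of $N$ are fixed. By (iii), $\delta\phi=o(s^{3/2})$ and
$\delta x=o(s^{5/2})$, with the corresponding estimates for three derivatives.

The first equation of \eqref{comp} reads
\[
x'^2=1+\tfrac13e_0+\tfrac16x^2(|v|^2+R)-\tfrac13\gamma x^4b_0 .
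\]
The variations of the last two terms are $o(s^3)$, and $p<3$. Since
$e_0=-3\mu s^p(1+o(1))$, it follows that
\begin{equation}\label{asy}
\delta\Omega=\frac{\delta\mu+o(1)}{2(p+1)}\,s^{p-1},\qquad
n=\Big(\frac pq\,\mu+o(1)\Big)s^{3-p},\qquad u=(q+o(1))\,n .
\end{equation}
The first two estimates may be differentiated once.

At zero momenta the bulk Hamiltonian is $C_0\int\sqrt g\,NQ$. By \eqref{static}
and \eqref{comp}, its variation on shell has the surface term
\begin{equation}\label{surf}
12\,C_0\mathcal V\,\big[n\Omega\,\delta\Omega'-(n\Omega)'\delta\Omega
-u\,\Omega'\delta\Omega\big]+\dots
\end{equation}
at infinity. By homogeneity, each omitted term is $s^{-3}$ times a bounded
coefficient times two factors that are $o(s^{3/2})$. These terms therefore tend
to zero.

By \eqref{asy}, the bracket in \eqref{surf} tends to
\[
\frac pq\,\frac{\mu\,\delta\mu}{2(p+1)}\big[-(p-1)+(2-p)-q\big]
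=-\frac p{2q}\,\mu\,\delta\mu .
\]
The mass is the boundary term whose variation cancels \eqref{surf}. It is finite
and integrable. Normalized to vanish at $\mu=0$, it is
\begin{equation}\label{mass}
\mathcal M=\frac{3p}q\,C_0\mathcal V\mu^2 .
\end{equation}
For constant curvature and $\lambda=1$ this agrees with \cite{CLS}.

\subsection{Temperature, entropy and heat capacity}

Regularity of the Euclidean metric gives $T=N'(0)/(2\pi\Omega(0))$. By
\eqref{rho} and (iii), both $\mu/r_+^p$ and $T/r_+^{2p-3}$ are analytic functions
of $r_+^{-2}$.

In the construction, $\phi$ and $\psi$ are $O(\eps)$. They enter $F_1$ and $F_2$
only quadratically or multiplied by $\eps$. To first order in $\eps$, the
functions $x$, $n$ and $\varrho$ therefore depend on $\Sigma$ only through
$k=R(h_0)/6$, and they agree with those of \eqref{iso}. Hence
$\mu=r_+^p\big(1+k/r_+^2+O(r_+^{-4})\big)$, and
\begin{align}
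\mathcal M&=\frac{3p}q\,C_0\mathcal V\,r_+^{2p}
\Big(1+\frac{2k}{r_+^2}+O(r_+^{-4})\Big),\\
T&=\frac{r_+^{2p-3}}{4\pi}\Big(p+\frac{(p-2)k}{r_+^2}+O(r_+^{-4})\Big).
\end{align}
The brackets are convergent power series in $r_+^{-2}$.

It follows that $T^{-1}d\mathcal M/dr_+$ is $r_+^2$ times such a series. It has no
$1/r_+$ term, so integrating $d\mathcal M=T\,dS$ produces no logarithm:
\begin{equation}
S=\frac{8\pi p}q\,C_0\,A\Big(1+\frac{3k}{r_+^2}+O(r_+^{-4})\Big)+S_0 .
\end{equation}
Here $S_0$ is an integration constant. The values of $k$ are listed in Appendix
\ref{a1}.

For $\lambda=1$, the infrared speed of light and Newton constant satisfy
$c_{\rm IR}^2=\kappa^2C_0$ and $G=\kappa^2c_{\rm IR}/32\pi$ \cite{CLS}. The leading
term of $S$ is then the Bekenstein-Hawking entropy $c_{\rm IR}^3A/4G$. The
logarithms in the $\lambda=1$ metrics and masses of \cite{NRM} come from the
$|\hat R|^2\ln r$ term of \eqref{NRMf}. They are a consequence of freezing $\phi$.

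The heat capacity is
\begin{equation}
\frac{d\mathcal M}{dT}=\frac{24\pi p}{q(2p-3)}\,C_0A\,\big(1+O(r_+^{-2})\big).
\end{equation}
It is positive for large $r_+$, for every horizon geometry and throughout
$1/3<\lambda<7/3$.

\section{Conclusion}\label{s5}

We have shown that all eight Thurston geometries occur as horizons of static
black holes in $z=4$ Ho\v{r}ava-Lifshitz gravity in $(4+1)$ dimensions. For large
black holes and generic $M$, this settles the Solv and $\SL$ cases left open in
\cite{NRM}. It also provides Nil and $H^2\times R$ black holes that satisfy every
field equation, which the $\lambda=1$ warped products do not.

The result has some limits. The solutions are given by convergent series rather
than in closed form, and we have no explicit bound on the radius above which
they exist. We have not decided whether $Z_\lambda$ is empty, except in the
range $\nu\le-5$ at $\lambda=1$. The thermodynamics was derived only for
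$\nu<1/4$. Small black holes, $\beta\ne-1/3$ and $\lambda$ outside $(1/3,7/3)$
remain open.

\appendix
\section{Appendix}

\subsection{Horizon data}\label{a1}

For a hypersurface of $d\eta^2+\eps^{-1}h_\phi$ the shape operator is
$v=\mathrm{diag}(v_i)$. The sectional curvatures are $K_{0i}=-v_i'-v_i^2$ and
$K_{jk}=\eps(R/2-R_{ii})-v_jv_k$, where $(i,j,k)$ is a permutation of $(1,2,3)$.
The electric Weyl tensor is the trace-free part of $\frac12(K_{0i}+K_{jk})$. Using
$v_jv_k=v_i^2-\frac12|v|^2$, it equals
$-\frac12\big(v'+2[v^2]^\circ+\eps\hat R\big)$. By the Codazzi equation the magnetic
part is $\pm\sqrt\eps\,\mathrm{curl}\,v$. The squared Weyl tensor is eight times the
sum of their squared norms, which gives \eqref{B}.

On a unimodular group choose a Milnor frame \cite{Milnor}, which is orthonormal
for $h_0$ and has $[f_2,f_3]=l_1f_1$ and cyclically. Let $\Gamma$ be generated by
the left translations and the automorphisms that reverse two of the $f_i$. Then
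$h_0$ is admissible. Put $m_i=\frac12\sum_jl_je^{2\phi_j}-l_ie^{2\phi_i}$. Then,
cyclically,
\[
R_{11}=2m_2m_3,\qquad(\mathrm{curl}\,v)_{11}=m_2(v_3-v_1)+m_3(v_2-v_1).
\]

For the five anisotropic Thurston geometries, the full isotropy group contains
the dihedral group of order eight acting on the first two directions, and an
element that reverses the third. So no vector is fixed and
$\phi=\varphi\,\mathrm{diag}(1,1,-2)$. In these cases
$\hat R=-\frac1{12}\,\partial_\varphi R\;\mathrm{diag}(1,1,-2)$, and the data are as
follows.
\[
\begin{array}{c|c|c|c|c}
\Sigma&(l_1,l_2,l_3)&R&|\mathrm{curl}\,v|^2/\varphi'^2&k\\\hline
\text{Nil}&(0,0,1)&-\frac12e^{-8\varphi}&\frac{27}2e^{-8\varphi}&-1/12\\[1mm]
\text{Solv}&(1,-1,0)&-2e^{4\varphi}&18e^{4\varphi}&-1/3\\[1mm]
\SL&(-1,-1,1)&-2e^{-2\varphi}-\frac12e^{-8\varphi}&\frac{27}2e^{-8\varphi}&-5/12\\[1mm]
H^2\times R&&-2e^{-2\varphi}&0&-1/3\\[1mm]
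S^2\times R&&2e^{-2\varphi}&0&1/3
\end{array}
\]

\subsection{Two standard lemmas}\label{a2}

\begin{lemma}\label{L1}
Let $\mathcal P$ be a parity-preserving differential operator of order $2m$ on
$I$, with smooth coefficients and nowhere vanishing leading coefficient. Near
$s=0$ let $\mathcal P=\sum_ic_i(s)(s\partial_s)^i$, where each $c_i$ has a limit,
$c_{2m}(0)\neq0$, and $(s\partial_s)^{i'}c_i\to0$ for $1\le i'\le j$. Suppose that no
root of $\sum_ic_i(0)\Delta^i$ has real part $a$, and that $l$ roots, counted with
multiplicity, have real part below $a$. Then
$\mathcal P:X^{2m+j}_a\to X^j_a$ is Fredholm of index $m-l$, for either parity.
\end{lemma}

\begin{proof}
Divide the unknown by $s^a$ and use $-\ln s$ as the variable. The equation
becomes a first-order system on a half-line, whose matrix tends to one with no
imaginary eigenvalues. Such a system has an exponential dichotomy, with stable
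subspace of the same dimension as that of the limit \cite{Coppel}. Hence, with no
conditions at $\eta=0$, the operator is onto and has a kernel of dimension
$2m-l$. For a right side of the given parity, a solution extends with that parity
exactly when $m$ linear conditions hold at $\eta=0$. The index is therefore $m-l$.
\end{proof}

\begin{lemma}\label{L2}
If an analytic family of Fredholm operators on an open interval is onto at one
point, then it is onto outside a discrete subset of the interval.
\end{lemma}

\begin{proof}
Near any point, splitting off an invertible block of finite codimension reduces
surjectivity to that of a finite matrix with analytic entries. Its relevant
minors either all vanish identically or have isolated common zeros. So the set
of points near which the operator is nowhere onto is both open and closed. By
hypothesis it is not the whole interval, so it is empty.
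\end{proof}

\subsection{The case $\lambda=1$, $\nu\le-5$}\label{a3}

Here $\eta_*=\pi/2$, $x_0=\cos\eta$ and $n_0=\sin\eta\cos\eta$. Put
$\theta=-1/\nu\in(0,1/5]$ and $\mathcal A=\sec^2\eta-\theta\partial^2$.

We have $\mathcal A\sec\eta=(1-2\theta)\sec^3\eta+\theta\sec\eta>0$. This yields a
maximum principle on $[0,\pi/2)$: if $\mathcal AG\ge0$, $G=o(\sec\eta)$, and either
$G(0)=0$ or $G'(0)=0$, then $G\ge0$. Indeed, $G$ plus any positive multiple of
$\sec\eta$ cannot have a negative minimum.

Let $(\phi,\psi)$ be in the kernel of \eqref{L}, with $a=3/2$. Put $v=\phi'$,
$\chi=\phi''$ and $Y=n_0\cos^2\!\eta\;\mathcal A\chi$. Then $\chi=o(s^{-1/2})$. Also
$\int_0^{\pi/2}\chi=0$, because $v$ vanishes at both ends.

The first row of \eqref{L} gives $\psi=-Y-2v\sin^2\eta$. The second row, integrated
once, gives
\[
\psi'\sec^2\eta-\theta\psi'''+4v\tan\eta-6\theta(n_0\chi)'+8\theta n_0v=-j_0
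\]
for a constant $j_0$. Eliminating $\psi$, we find
$(\mathcal AY-6\theta n_0\chi)'=j_0-8\theta n_0v$. Since $Y$ is odd,
\begin{equation}\label{AY}
\mathcal AY=j_0\eta+6\theta n_0\chi
+8\theta\int_0^\eta d\eta'\,n_0(\eta')\int_{\eta'}^{\pi/2}\chi .
\end{equation}
We may assume $j_0\ge0$.

The right side of \eqref{AY} is bounded by a multiple of $\sin\eta$, and
$\mathcal An_0=\tan\eta+4\theta n_0\ge\sin\eta$. By the maximum principle $|Y|$ is
bounded by a multiple of $n_0$. Then $|\mathcal A\chi|$ is bounded by a multiple of
$\sec^2\eta=\mathcal A1$, so $\chi$ is bounded.

Let $d\ge0$ be the smallest number with $\chi\ge-d$. Since $\pi/2-\eta'\le\pi/2$,
equation \eqref{AY} gives
\[
\mathcal AY\ge-d\,\theta\,(6n_0+2\pi\sin^2\eta)\ge-\sigma d\,\mathcal An_0,\qquad
\sigma=\max_\eta\frac{\theta(6\cos^2\eta+2\pi\sin\eta\cos\eta)}{1+4\theta\cos^2\eta}.
\]
We have $\sigma<1$, because
\[
\theta(2\cos^2\eta+2\pi\sin\eta\cos\eta)\le\tfrac15\big(1+\sqrt{1+\pi^2}\big)<1 .
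\]
Two applications of the maximum principle give $Y\ge-\sigma dn_0$ and then
$\chi\ge-\sigma d$. Hence $d=0$. So $\chi$ is non-negative with zero integral, and
it vanishes. It follows that $\phi=\psi=0$. Since $\mathcal L_\nu$ has index zero,
it is invertible.

\end{document}
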